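# LISA stays deaf where $H\to ZZ$ is blind: an analytic no-lose theorem for the 2HDM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scans of the type-I two-Higgs-doublet model (2HDM) indicate that the high-luminosity LHC (HL-LHC) can test 85–96 % of the points whose electroweak phase transition is observable by LISA, mostly through $H\to ZZ$. That channel closes in the alignment limit and at large $\tan\beta$. We show that the couplings of the 125 GeV Higgs boson take over there, and we replace the sampled fraction by an inequality. We consider transitions out of the symmetric phase, with non-negative portal couplings and relativistic bubble walls, in the usual one-loop framework. In the alignment limit we prove that a four-year LISA signal-to-noise ratio (SNR) of at least 10 requires a trilinear coupling $\kappa_\lambda>1.75$ or a diphoton coupling $\kappa_\gamma<0.96$. Both deviations are within the projected 95 % CL reach of the HL-LHC. If instead $\kappa_\lambda\le1.7$ and $\kappa_\gamma\ge0.96$, the transition percolates above 65 GeV, has strength $\alpha<0.123$, and gives $\mathrm{SNR}<4.8$. The bounds are uniform in the scalar masses, $\tan\beta$, the Yukawa type and the duration of the transition, and they include the inert doublet model. Away from alignment the same inequalities constrain the Lagrangian parameters, provided that mixing is neglected inside loops.

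## 1 Introduction

In the Standard Model (SM) the electroweak symmetry breaks through a crossover [1]. A second Higgs doublet can make the transition first order and source gravitational waves (GWs) in the LISA band. It is therefore natural to ask whether LISA could observe such a transition if the HL-LHC finds no trace of the second doublet.

Moretti, Pousette and Tasillo [2] addressed this question with Monte Carlo scans of the type-I 2HDM. The HL-LHC can test about 95 % of their points with $\mathrm{SNR}>10$, or 85–89 % when the symmetry is not restored at high temperature. The coverage comes from $gg\to H\to ZZ$, supplemented by $A\to Zh$. Related scans can be found in refs. [3–5]. The closest earlier study of the aligned model is ref. [6]. It found numerically that the LISA-observable region of type II is covered by searches with top quarks, and possibly also by the Higgs self-coupling.

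These results leave two gaps. First, a fraction of sampled points depends on the prior, and ref. [2] notes that its chains cannot exclude further loud regions. Second, the decisive channels can be switched off. The $HZZ$ and $AZh$ couplings vanish in the alignment limit. In type I, at fixed quartic couplings and soft mass scale, gluon-fusion production of $H$ and $A$ also falls as $\cot^2\beta$; see ref. [7] for a recent discussion. The scan of ref. [2] stops at $\tan\beta=25$. The limit $\tan\beta\to\infty$ is the inert doublet model, for which LISA-observable transitions have been reported [8].

In this work we treat the aligned and inert limits without a scan. Table 1 summarizes the outcome. Under the assumptions of section 3.1, *every* aligned point with $\mathrm{SNR}\ge10$ has $\kappa_\lambda>1.75$ or $\kappa_\gamma<0.96$.

| case | $\bar\Delta$ | $\kappa_\lambda$ at most | $T_p>\bar T$ | $\alpha<\bar\alpha$ | SNR below |
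|---|---|---|---|---|---|
| (a) | 0.70 | 1.70 | 65 GeV | 0.123 | 4.8 |
| (b) | 0.75 | 1.75 | 59 GeV | 0.162 | 8.0 |

**Table 1.** Bounds on the percolation temperature $T_p$, the strength $\alpha$ and the four-year SNR when $\kappa_\gamma\ge0.96$ and $\kappa_\lambda\le1+\bar\Delta$.

Several ingredients are known. The link between a strong transition and an enhanced trilinear coupling in the 2HDM goes back to ref. [9]. Correlations between GW signals and Higgs couplings have been mapped numerically for other scalar extensions [10]. The zero-temperature vacuum energy was proposed as the organizing variable in ref. [11]. Semi-analytic limits have been derived for singlet extensions [12] and for the maximal strength of a transition that completes [13]. Factorizing the SNR into an amplitude and a function of the peak frequency follows ref. [14]. Our contribution is a chain of inequalities from the Higgs couplings to the SNR that holds for all spectra at once. We are not aware of an earlier bound of this kind.

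Section 2 fixes the framework, and section 3 states the assumptions and the collider observables. Section 4 proves the main result and discusses its limits, and section 5 concludes. Two appendices contain the estimates of the loop terms.

## 2 GWs from a phase transition in the 2HDM

### 2.1 The effective potential

We use the CP-conserving 2HDM with a softly broken $\mathbb Z_2$ symmetry. We write it in the Higgs basis $(H_1,H_2)$, with the standard mass parameters $Y_{1,2,3}$ and quartic couplings $Z_{1,\dots,7}$ [15]. Only $H_1$ has a vacuum expectation value. Our inputs, in GeV, are $v=246.22$, $m_h=125.2$, $m_t=173$, $m_W=80.4$ and $m_Z=91.2$. Lighter fermions are neglected. We define

$$
E=\frac{m_h^2v^2}{8}=1.18786\times10^8\,\mathrm{GeV}^4,\qquad a=\frac{Z_1v^2}{2}=\frac{m_h^2}{2}(1+\zeta).
$$

Here $\zeta=(m_H^2/m_h^2-1)\,c_{HVV}^2$, where $c_{HVV}$ is the coupling of $H$ to vector bosons in SM units. In the alignment limit $Z_6=0$ and $\zeta=0$.

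We will need the potential only on the ray $H_1=(0,v\sqrt{x/2})^T$, $H_2=0$, with $0\le x\le1$. On this ray the squared masses of $t$, $W$ and $Z$ are proportional to $x$. The diagonal entries of the scalar mass matrices are

$$
m_h^2(x)=a(3x-1),\qquad m_G^2(x)=a(x-1),\qquad m_X^2(x)=Y_2+b_Xx. \tag{2.1}
$$

There are three Goldstone modes $G$. The label $X=H,A,\pm$ has multiplicity $n_X=1,1,2$, and

$$
b_\pm=\tfrac12Z_3v^2,\qquad b_{H,A}=\tfrac12(Z_3+Z_4\pm Z_5)v^2 .
$$

The off-diagonal entries are proportional to $Z_6$. Eq. (2.1) is therefore exact in the alignment limit, for every $\tan\beta$ and Yukawa type. For $Z_6\neq0$ we keep the mixing at tree level but drop these entries inside loops.

As in ref. [2], we take the real part of the one-loop potential in Landau gauge, with on-shell counterterms [16] and Arnold–Espinosa resummation [17]. Up to a constant,

$$
V(x,T)=E\,[U(x)+W(x)]+\frac{T^4}{2\pi^2}\sum_i n_iJ_i\!\left(\frac{m_i^2(x)}{T^2}\right)+V_{\rm daisy}(x,T), \tag{2.2}
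$$

where $n_t=12$, $n_W=6$, $n_Z=3$ and

$$
J_{B,F}(y)=\pm\int_0^\infty dk\,k^2\ln\left(1\mp e^{-\sqrt{k^2+y}}\right).
$$

The function $W$ contains the zero-temperature loops of $h$ and $G$, and is given in appendix A. The function $U$ contains the tree potential and all other zero-temperature loops. The counterterms are quadratic polynomials in $x$, so $U$ is fixed by

$$
U(1)=U'(1)=0,\quad U''(1)=2(1+\zeta),\quad
U'''(x)=\frac{3\delta_{\rm SM}}{x}+\frac{3}{N}\sum_X\frac{n_Xb_X^3}{Y_2+b_Xx}. \tag{2.3}
$$

The two constants are

$$
N=12\pi^2m_h^2v^2=1.12548\times10^{11}\,\mathrm{GeV}^4,\qquad
\delta_{\rm SM}=\frac{6m_W^4+3m_Z^4-12m_t^4}{N}=-0.0914 .
$$

### 2.2 Bubbles and the strength of the transition

The nucleation rate is $\Gamma=T^4(S_3/2\pi T)^{3/2}e^{-S_3/T}$, where $S_3$ is the least bounce action in the full field space. We regard a phase with $S_3/T<3/2$ as having decayed. The false-vacuum fraction is $e^{-I}$, with

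$$
I(T)=\frac{4\pi v_w^3}{3}\int_T^{T_c}\frac{\Gamma(T')\,dT'}{T'^4H(T')}\left(\int_T^{T'}\frac{d\tilde T}{H(\tilde T)}\right)^3 . \tag{2.4}
$$

Here $v_w$ is the wall velocity and $H(T)$ the Hubble rate. Percolation occurs at $I(T_p)=0.34$.

The strength is $\alpha=\Delta\theta/\rho_{\rm rad}$, where $\Delta\theta$ is the drop of $\theta=(\rho-3p)/4$ between the phases at $T_p$. The symmetric phase has $g_*\ge106.75$, so $\rho_{\rm rad}\ge35.11\,T^4$. We take the reheating temperature to be $T_{\rm reh}=T_p(1+\alpha)^{1/4}$.

### 2.3 GW backgrounds and detectability at LISA

We use the templates of the LISA Cosmology Working Group [18], with $v_w=1$ and $c_s^2=1/3$. With the efficiency fit of ref. [19], the kinetic energy fraction is

$$
K(\alpha)=\frac{0.6\,\alpha^2}{(1+\alpha)(0.73+0.083\sqrt\alpha+\alpha)}<0.6 . \tag{2.5}
$$

Let $R$ be the mean bubble separation in Hubble units. The redshift factors are

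$$
\mathcal F=1.64\times10^{-5}\left(\frac{100}{g_*}\right)^{1/3},\qquad
H_{*,0}=16.5\,\mu\mathrm{Hz}\left(\frac{g_*}{100}\right)^{1/6}\frac{T_{\rm reh}}{100\,\mathrm{GeV}} .
$$

The sound-wave spectrum is

$$
h^2\Omega_{\rm sw}=0.11\,\mathcal FK^2\,\mathcal Y R\;S(f/f_2),\qquad
S(u)=\frac{2\sqrt2}{\pi}\,\frac{(1+\sqrt2r+r^2)\,u^3}{(1+r^2u^2)(1+u^4)}. \tag{2.6}
$$

Here $f_2=H_{*,0}/(2dR)$, $r=2.5/d$ and $d=1-1/\sqrt3$. Both lifetime factors used in ref. [2] satisfy $\mathcal Y\le2R/\sqrt{3K}$.

For turbulence with energy fraction $0.1K$, eq. (2.20) of ref. [18] implies

$$
h^2\Omega_{\rm turb}\le0.0143\,\mathcal F\,(0.1K)^2R^2\min(u,u^{-8/3}),\qquad u=\frac{fR}{2.2H_{*,0}} . \tag{2.7}
$$

The SNR is given by

$$
\mathrm{SNR}^2=\mathcal T\int df\left(\frac{\Omega_{\rm sw}+\Omega_{\rm turb}}{\Omega_n}\right)^2,\qquad
\Omega_n=\frac{4\pi^2f^3S_n}{3H_0^2},
$$

with $\mathcal T=4$ yr. From the LISA noise model [20] we keep only the acceleration noise:

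$$
S_n\ge\frac{10}{3}\,\frac{5.76\times10^{-48}\,\mathrm{Hz}^3}{(2\pi f)^4}\left(1+\frac{f_a^2}{f^2}\right),\qquad f_a=0.4\,\mathrm{mHz}. \tag{2.8}
$$

Further noise and astrophysical foregrounds can only lower the SNR.

## 3 The parameter space and the reach of the HL-LHC

### 3.1 Theoretical assumptions

**A1. Couplings.** The portal couplings satisfy $b_X\ge0$. In addition $m_{H^\pm}>m_h/2$ and $0\le\zeta\le1/4$.

**A2. Debye masses.** The thermal masses $\Pi_1,\Pi_2$ of the two doublets are positive, and $1/17\le\Pi_1/\Pi_2\le17$.

**A3. Thermal history.** The electroweak vacuum is the global minimum at $T=0$. The Universe occupies the symmetric phase from some temperature above 100 GeV down to $T_p\le500$ GeV, and we study the transition out of that phase. Symmetry restoration at higher temperatures is not required.

**A4. Equation of state.** Let $\Delta V_0=V(0,0)-V(1,0)$. Then

$$
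\alpha\le\frac{\Delta V_0}{35.11\,T_p^4}+0.02 . \tag{3.1}
$$

For vacuum energy plus an ideal gas with real masses, eq. (3.1) follows from A3, even with 0.004 in place of 0.02. Each degree of freedom contributes $T^4yJ'(y)/4\pi^2\ge0$ to $\theta$. In the broken phase, $\theta$ is therefore at least $V(1,0)$. In the symmetric phase only the eight scalars can be massive, and by eq. (B.1) they contribute at most $0.13\,T^4$. The remainder of the 0.02 is an allowance for interaction corrections.

### 3.2 Higgs couplings at the HL-LHC

Our bounds depend on the spectrum through two quantities,

$$
\xi=\frac{b_\pm}{m_{H^\pm}^2}=1-\frac{Y_2}{m_{H^\pm}^2},\qquad
\Delta=\frac1N\sum_X\frac{n_Xb_X^3}{Y_2+b_X}. \tag{3.2}
$$

In the alignment limit they give the standard one-loop couplings [21, 22]

$$
\kappa_\lambda=1+\Delta,\qquad \kappa_\gamma=1-\frac{\xi A_0}{6.5}. \tag{3.3}
$$

Here $\kappa_\lambda$ is the zero-momentum trilinear coupling, normalized so that the SM, with its own loops, has $\kappa_\lambda=1$. The factor $\kappa_\gamma$ is the signed ratio of $h\to\gamma\gamma$ amplitudes. The scalar loop function obeys $A_0\ge1/3$ for $m_{H^\pm}>m_h/2$. Hence

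$$
\xi>4/5\quad\Longrightarrow\quad\kappa_\gamma<0.96 . \tag{3.4}
$$

ATLAS and CMS expect to exclude the SM at 95 % CL if the true $\kappa_\lambda$ is above about 1.7 [23]. The projected uncertainty on $\kappa_\gamma$ is 1.8 % [24], so a 4 % deficit exceeds two standard deviations. Neither measurement requires producing a new scalar.

## 4 Results and discussion

**Theorem.** *Adopt the framework of section 2 and assumptions A1–A4. Suppose that $\xi\le4/5$ and $\Delta\le\bar\Delta$ for one of the two cases of table 1. Then $T_p>\bar T$ and $\alpha<\bar\alpha$ for every $v_w\ge0.1$. For $v_w=1$, the SNR is below the tabulated value for every bubble separation $R$.*

Eqs. (3.3) and (3.4) turn this into a statement about colliders.

**Corollary.** *In the alignment limit, under the same assumptions and with $v_w=1$,*

$$
\mathrm{SNR}\ge10\quad\Longrightarrow\quad\kappa_\lambda>1.75\ \ \text{or}\ \ \kappa_\gamma<0.96 .
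$$

*Already $\mathrm{SNR}\ge5$ implies $\kappa_\lambda>1.7$ or $\kappa_\gamma<0.96$.*

The idea of the proof is that a loud transition must be supercooled, whereas a small trilinear coupling limits the barrier and forces early tunnelling. Throughout, $\xi\le4/5$ means $b_\pm\le4Y_2$, and in particular $Y_2>0$.

### 4.1 A ceiling on the SNR

**Lemma 1.** *For every $R>0$,*

$$
\mathrm{SNR}\le1.2\times10^4\,K^{3/2}\left(\frac{T_{\rm reh}}{100\,\mathrm{GeV}}\right)^2 . \tag{4.1}
$$

*Proof.* The minimum of $u^{1/2}+u^{-3/2}$ is $4/3^{3/4}>1.754$. Eq. (2.8) therefore gives

$$
h^2\Omega_n\ge\frac{1.543\times10^{-14}\,\mathrm{Hz}}{f}\left(1+\frac{f_a^2}{f^2}\right)\ge5.41\times10^{-16}\left(\frac{\mathrm{Hz}}{f}\right)^{3/2}.
$$

It is thus enough to bound the norm $\|\Omega\|=[\int df\,f^3(h^2\Omega)^2]^{1/2}$. The bounds on both spectra have the form $R^2$ times a function of $fR$, so $R$ drops out of this norm.

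For sound waves, $S(u)\le1.142\,u/(1+u^4)$ and $\int_0^\infty u^5(1+u^4)^{-2}du=\pi/8$. Hence

$$
\|\Omega_{\rm sw}\|\le\frac{0.22}{\sqrt3}\,\frac{1.142}{4d^2}\sqrt{\frac\pi8}\;\mathcal FH_{*,0}^2K^{3/2}\le0.1273\,\mathcal FH_{*,0}^2K^{3/2}.
$$

For turbulence, $\int_0^\infty u^3\min(u^2,u^{-16/3})\,du=11/12$. Together with $K<0.6$, this gives $\|\Omega_{\rm turb}\|\le0.0006\,\mathcal FH_{*,0}^2K^{3/2}$.

Finally, $g_*$ cancels in $\mathcal FH_{*,0}^2\le4.47\times10^{-15}\,\mathrm{Hz}^2\,(T_{\rm reh}/100\,\mathrm{GeV})^2$, and $\sqrt{\mathcal T}<11236\,\mathrm s^{1/2}$. The triangle inequality gives eq. (4.1) with a coefficient below $1.19\times10^4$. ∎

### 4.2 A variational bound on the bounce action

For a function on the ray, define the linear functional

$$
\langle f\rangle=\int_0^{x_0}\frac{dx}{x}\,[f(x)-f(0)],\qquad x_0=\frac34 .
$$

**Lemma 2.** *The symmetric phase has $S_3/T\le125$ whenever*

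$$
\frac{\langle V\rangle}{E}+\Lambda(T)\le0,\qquad \Lambda(T)=\frac{x_0^3}{E}\left(\frac{v^3}{50\,T}\right)^2 . \tag{4.2}
$$

*Proof.* Let $\mathcal K$ and $\mathcal U$ be the gradient and potential energies of a configuration, measured from the false vacuum. The least bounce action is the minimum of $2\,(\mathcal K/3)^{3/2}(-\mathcal U)^{-1/2}$ over configurations with $\mathcal U<0$. This is the reduced problem of Coleman, Glaser and Martin, which holds for any number of fields [25]. A trial configuration on the ray therefore bounds $S_3$ from above, even if the true bounce leaves the ray.

Choose $x(\varrho)=x_0e^{-\varrho^3}$, where $\varrho$ is the radius in arbitrary units. The canonical field is $v\sqrt x$, and $d^3\varrho=(4\pi/3)\,|dx|/x$. Therefore

$$
\mathcal K=\frac{3\pi}{2}\,v^2x_0\int_0^\infty t^{4/3}e^{-t}dt<5.611\,v^2x_0,\qquad \mathcal U=\frac{4\pi}{3}\langle V\rangle .
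$$

It follows that $S_3\le2.5\,v^3x_0^{3/2}(-\langle V\rangle)^{-1/2}$, which gives the claim. ∎

### 4.3 The trilinear coupling limits the barrier

Define

$$
\bar\delta=\bar\Delta-0.091,\qquad \bar w=1-\tfrac34\bar\delta,\qquad w=U(0).
$$

The two cases have $\bar w=0.54325$ and $0.50575$.

**Lemma 3.** *One has $\bar w+\zeta\le w\le1.32$. Moreover, on $[0,1]$,*

$$
U(x)\le w(1-x)^2+\tfrac32\bar\delta\,(x-x^2+x^2\ln x). \tag{4.3}
$$

*Proof.* Since $Y_2>0$, we have $Y_2+b_Xx\ge x(Y_2+b_X)$. With $b_X\ge0$, eq. (2.3) gives

$$
3\delta_{\rm SM}\le x\,U'''(x)\le3(\delta_{\rm SM}+\Delta)\le3\bar\delta .
$$

Taylor's formula about $x=1$ reads

$$
w=1+\zeta-\frac12\int_0^1x^2U'''(x)\,dx .
$$

This proves both bounds on $w$.

Let $D(x)$ be the left side of eq. (4.3) minus the right side. Then $D(0)=D(1)=D'(1)=0$ and $D'''=U'''-3\bar\delta/x\le0$. The Hermite remainder formula gives $D(x)=x(1-x)^2D'''(x')/6$ for some $x'\in(0,1)$. Hence $D\le0$. ∎

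Both sides of eq. (4.3) agree at $x=0$, so integrating it gives

$$
\langle U\rangle\le-\frac{39}{32}\,w+0.37083\,\bar\delta . \tag{4.4}
$$

Write $w=\bar ws^3$. Lemma 3 gives $1\le s\le1.38$. On this interval $\bar w(s^2+s+1)\le s+1$, by convexity and a check of the endpoints. Since $\zeta\le\bar w(s^3-1)$, it follows that

$$
1+\zeta\le s^2 . \tag{4.5}
$$

The other terms of eq. (2.2) are controlled by the next lemma, which is proved in appendices A and B.

**Lemma 4.** *One has $\Delta V_0\le wE$. For $s\bar T\le T\le1.01\,s\bar T$,*

$$
\frac{\langle V\rangle}{E}\le\langle U\rangle+(0.0249+\Theta)\,s^4 ,
$$

*where $\Theta=0.3291$ in case (a) and $\Theta=0.2514$ in case (b).*

### 4.4 Proof of the theorem

**Tunnelling.** On the window $s\bar T\le T\le1.01\,s\bar T$, the left side of eq. (4.2) is at most

$$
Q(s)=-\frac{39}{32}\,\bar ws^3+0.37083\,\bar\delta+(0.0249+\Theta)s^4+\Lambda(\bar T).
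$$

This is convex as a function of $s^3$, so it suffices to check $s=1$ and $s=1.38$. Table 2 shows that both values are negative. By lemma 2, $S_3/T\le125$ throughout the window.

| | (a) | (b) |
|---|---|---|
| $-\frac{39}{32}\bar w+0.37083\,\bar\delta$ | −0.4362 | −0.3720 |
| $0.0249+\Theta$ | 0.3540 | 0.2763 |
| $\Lambda(\bar T)$ | 0.0750 | 0.0910 |
| $Q(1)$ | −0.0072 | −0.0047 |
| $Q(1.38)$ | −0.15 | −0.28 |

**Table 2.** The tunnelling condition. All entries are rounded upwards.

**Percolation.** The window lies below 100 GeV, because $s\bar T\le89.7$ GeV. Suppose that $T_p\le s\bar T$. By A3 the Universe then crosses the whole window in the symmetric phase.

In the window, radiation contributes at most $36.5\,T^4$ to the energy density, and vacuum energy at most $wE\le5\,T^4$. Hence $H\le20.5\,T^2/M_{\rm Pl}$, with $M_{\rm Pl}=1.22\times10^{19}$ GeV. This gives $0.01\,s\bar T/H\ge6.5\times10^{13}$. Keeping only the window in eq. (2.4), we find

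$$
I(s\bar T)\ge\frac\pi3\,v_w^3\,(6.5\times10^{13})^4\left(\frac{125}{2\pi}\right)^{3/2}e^{-125}>800\,v_w^3 .
$$

For $v_w\ge0.1$ this exceeds 0.34, which is a contradiction. Thus $T_p>s\bar T\ge\bar T$.

**Strength.** Let $t=T_p/\bar T$, so that $s<t\le8.5$. Eq. (3.1) and lemma 4 give

$$
\alpha\le\alpha_0\frac{s^3}{t^4}+0.02\le\hat\alpha(t),\qquad
\hat\alpha(t)=\alpha_0\min\left(\frac1t,\frac{1.38^3}{t^4}\right)+0.02 .
$$

Here $\alpha_0=0.103$ in case (a) and $0.142$ in case (b). These are upper bounds on $\bar wE/(35.11\,\bar T^4)$. In particular $\alpha<\alpha_0+0.02=\bar\alpha$.

**SNR.** Lemma 1 states that $\mathrm{SNR}\le t^2\Sigma(\alpha)$, where

$$
\Sigma(\alpha)=1.2\times10^4\left(\frac{\bar T}{100\,\mathrm{GeV}}\right)^2K(\alpha)^{3/2}\sqrt{1+\alpha}.
$$

The two cases have $K(\bar\alpha)=0.009163$ and $0.014643$, so $\Sigma(\bar\alpha)<4.8$ and $8.0$ respectively. For $\alpha\le0.162$,

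$$
\frac{d\ln\Sigma}{d\ln\alpha}=3-\frac32\,\frac{\alpha+0.0415\sqrt\alpha}{0.73+0.083\sqrt\alpha+\alpha}-\frac{\alpha}{1+\alpha}>\frac52 .
$$

Therefore

$$
\mathrm{SNR}\le\Sigma(\bar\alpha)\,P(t),\qquad P(t)=t^2\left[\hat\alpha(t)/\bar\alpha\right]^{5/2}.
$$

On each of the intervals $[1,1.38]$ and $[1.38,8.5]$, $\ln P$ is convex in $\ln t$. In both cases $P(1)=1$, $P(1.38)<0.99$ and $P(8.5)<0.78$. Thus $P\le1$, which completes the proof. ∎

### 4.5 Comparison with the scans

The tree-level $H\to ZZ$ and $A\to Zh$ signals of ref. [2] vanish in the alignment limit. The corollary covers all LISA-observable points of that limit that satisfy our assumptions. Unlike the searches with top quarks of ref. [6], it remains effective as $\tan\beta\to\infty$.

The two benchmark points of ref. [2] show how far loud transitions lie from our thresholds. Their Higgs-basis couplings follow from

$$
Z_i=\lambda_i+\sin^2\!\beta\cos^2\!\beta\,(\lambda_1+\lambda_2-2\lambda_{345}),\qquad i=3,4,5 .
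$$

We find $(\xi,\Delta,\zeta)\simeq(1.03,\,0.99,\,0.08)$ for BP I and $(0.93,\,1.18,\,0.11)$ for BP II. Both points exceed both thresholds, in agreement with the theorem. Our threshold $\Delta=0.75$ lies about a quarter below the value of BP I.

Lemma 1 is also close to the numerical findings. At $T_{\rm reh}=50$ GeV the ceiling reaches 10 at $\alpha\simeq0.21$. The LISA-observable points of ref. [2] have $\alpha\simeq0.21$–$0.33$, although they were partly computed with slower walls.

Ref. [2] argued that the SNRs of up to $10^8$ reported in ref. [3] are unphysical. For the present templates with $v_w=1$, lemma 1 excludes such values in any model of the electroweak transition. Since $K<0.6$,

$$
\mathrm{SNR}<5.6\times10^3\left(\frac{T_{\rm reh}}{100\,\mathrm{GeV}}\right)^2
$$

for every strength and duration. An SNR of $10^8$ would require $T_{\rm reh}>13$ TeV.

### 4.6 Caveats and future directions

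**Parameter space.** For $Z_6\ne0$ the theorem concerns the potential with diagonal loop masses. We have not bounded the omitted loop terms, which are of order $Z_6^2$, or $Z_6(\Pi_1-\Pi_2)$ in the daisy term. Eq. (3.3) also receives mixing corrections. The corollary is therefore proved only at alignment, and the direct searches of ref. [2] remain necessary away from it. Negative portal couplings and transitions between two broken phases are not covered. However, every aligned point with $Y_2\le0$ has $\xi\ge1$, and hence $\kappa_\gamma<0.95$, whatever its thermal history.

**GW prediction.** The SNR bound uses $v_w=1$, whereas the bounds on $T_p$ and $\alpha$ do not. The wall-velocity computations of ref. [2] support this choice for strong transitions. Slower detonations, and walls near the speed of sound as assumed in ref. [4], can be louder at equal $\alpha$ and need a separate analysis. Case (a) stays below $\mathrm{SNR}=10$ even if the signal is twice as large as modelled. Beyond the ideal gas, A4 remains an assumption.

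**Perturbation theory.** The proof applies to the potential (2.2), with or without the daisy term. It does not cover Parwani resummation or higher orders, which can be sizeable at large quartic couplings [26]. If $\kappa_\lambda$ is referred to the tree-level SM coupling, the SM loops lower our thresholds by 0.09. The value 1.75 then becomes 1.66, at the edge of the projected reach. Known two-loop corrections tend to raise $\kappa_\lambda$ [27]. As in ref. [2], the HL-LHC reach refers to 95 % CL tests rather than discovery.

## 5 Conclusion

We have derived the link between the HL-LHC and LISA in the aligned 2HDM from explicit inequalities. An SM-like diphoton rate forces $Y_2>0$. The trilinear coupling then bounds the barrier along the whole ray to the electroweak vacuum. A single trial bubble limits the supercooling, and the LISA noise curve limits the SNR for any duration of the transition.

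Under the stated assumptions, a LISA-observable transition requires $\kappa_\lambda>1.75$ or $\kappa_\gamma<0.96$. This holds for all Yukawa types and all $\tan\beta$, including the inert limit in which resonant searches lose their sensitivity. The main open problem is to extend the collider statement to finite mixing and to slower walls.

## A Light-scalar loops and the daisy term

**Zero-temperature loops.** Put $u=(3x-1)/2$, $q=1-x$ and

$$
c=\frac{a^2}{64\pi^2E}\le8.19\times10^{-4}\,(1+\zeta)^2 .
$$

The on-shell subtracted loops of $h$ and $G$ are

$$
W=4c\left[u^2\left(\ln|u|-\tfrac32\right)+2u\right]+3c\,q^2\left(\ln q-L-\tfrac32\right).
$$

Here $L=\ln(\mu_{\rm IR}^2/a)$, and $\mu_{\rm IR}$ regulates the Goldstone logarithm in the mass condition [28]. We allow any $m_h\le\mu_{\rm IR}\le v$, so that $0\le L\le2.046$. Differentiation gives

$$
W'=12c\,(u\ln|u|-u+1)+6c\,q\,(L+1-\ln q).
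$$

Both terms decrease on $[0,1]$ and vanish at $x=1$. Hence $0\le W'\le W'(0)\le40.5\,c$. The lower bound gives $\Delta V_0\le wE$. The upper bound and eq. (4.5) give

$$
\langle W\rangle\le40.5\,c\,x_0\le0.0249\,s^4 .
$$

**Daisy term.** We show that $V_{\rm daisy}$ does not increase with $x$, so that $\langle V_{\rm daisy}\rangle\le0$. A block with squared-mass matrix $\mathcal M(x)$ contributes

$$
\frac{\partial V_{\rm daisy}}{\partial x}=-\frac{T}{8\pi}\,\mathrm{Tr}\left\{\mathcal M'\left[(\mathcal M+\Pi)_+^{1/2}-\mathcal M_+^{1/2}\right]\right\}. \tag{A.1}
$$

The subscript $+$ sets negative eigenvalues to zero, which implements the real part. For gauge bosons, $\mathcal M$, $\mathcal M'$ and $\Pi$ are positive semidefinite. The trace is then non-negative because the square root is operator monotone.

In each $2\times2$ scalar block, $\mathcal M$ and $\mathcal M'$ are diagonal and $\mathcal M'\ge0$. It suffices to show that the diagonal entries of the square bracket are non-negative. This is immediate if $m=\mathcal M_{ii}\le0$, so let $m>0$.

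The matrix $\Pi$ is a rotation of $\mathrm{diag}(\Pi_1,\Pi_2)$ by the angle $\beta$. Its entries $p=\Pi_{ii}$ and $p'=\Pi_{12}$ obey

$$
p\ge2\sqrt{\Pi_1\Pi_2}\,|\sin\beta\cos\beta|,\qquad |p'|=|\Pi_1-\Pi_2|\,|\sin\beta\cos\beta| .
$$

Assumption A2 therefore gives $|p'|\le2p$.

The spectral measure of $\mathcal M+\Pi$ in the $i$-th basis vector has mean $m+p$ and second moment $(m+p)^2+p'^2$. Hölder's inequality, $\mathbb E[\lambda]\le\mathbb E[\lambda_+^{1/2}]^{2/3}\,\mathbb E[\lambda^2]^{1/3}$, then yields

$$
\left[(\mathcal M+\Pi)_+^{1/2}\right]_{ii}^2\ge\frac{(m+p)^3}{(m+p)^2+p'^2}\ge m .
$$

The last step uses $p(m+p)^2\ge4mp^2\ge mp'^2$. This proves the claim.

## B Thermal loops

**Properties of the thermal functions.** For $y\ge0$, both $J_B$ and $J_F$ are increasing and concave. We use their standard Bessel and small-$y$ expansions [29], with $\ln a_B=5.4076$. For all $y\ge-3$,

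$$
J_B'(y)\le\frac{\pi^2}{12},\qquad |y|\,J_B'(y)\le0.63 . \tag{B.1}
$$

For $y=z^2\ge0$, the first inequality follows from concavity. The second follows from

$$
yJ_B'(y)=\frac12\sum_{n\ge1}\frac{(nz)^3K_1(nz)}{n^4},\qquad \max_z z^3K_1(z)<1.16 .
$$

For $y=-q$ with $0<q\le3$, the real part of the series gives

$$
J_B'(-q)\le\frac{\pi^2}{12}-\frac{q}{16}\left(\ln\frac{a_B}{q}-\frac12\right)+\frac{q^2}{1000}.
$$

The right side is below $\pi^2/12$. Its product with $q$ has maximum 0.613, near $q=1.72$.

Next define $F(y)=\int_0^y[J(y')-J(0)]\,dy'/y'$ for either statistics. These functions are increasing and concave, and $yF_B'(y)\le\pi^4/45$. With $G(z)=zK_1(z)+2K_0(z)$, termwise integration gives

$$
F_B(z^2)=\frac{\pi^4}{45}\left(\ln z^2-c_B\right)+2\sum_{n\ge1}\frac{G(nz)}{n^4}, \tag{B.2}
$$

$$
F_F(z^2)\le\frac{7\pi^4}{360}\left(\ln z^2-c_F\right)+2G(z). \tag{B.3}
$$

Eq. (B.3) keeps the first term of an alternating series. The condition $F(0)=0$ fixes

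$$
c_B=1+2\ln2-2\gamma_E-\frac{180}{\pi^4}\sum_{n\ge1}\frac{\ln n}{n^4}=1.10452,\qquad c_F=c_B+\tfrac27\ln2=1.30256 .
$$

For $y\le2$, the small-$y$ series gives

$$
F_B(y)\le\frac{\pi^2y}{12}-\frac{\pi y^{3/2}}{9}+\frac{y^2}{64}\left(\ln\frac{a_B}{y}+\frac12\right)+1.06\times10^{-4}\,y^3 . \tag{B.4}
$$

**Top quark and gauge bosons.** Each degree of freedom has $\langle J\rangle=F(y_i)$, with $y_i=x_0m_i^2/T^2$.

**Light scalars.** By eq. (4.5), $a/T^2\le m_h^2/(2\bar T^2)<3$, so eq. (B.1) applies. Its first inequality gives $\langle J_h\rangle\le\pi^2ax_0/(4T^2)$. Its second gives $dJ_G/dx\le0.63/(1-x)$. The three Goldstone modes therefore contribute at most $1.89\,\mathrm{Li}_2(3/4)<1.85$.

**Charged scalars.** If $b_X\le kY_2$, eq. (B.1) gives $dJ_X/dx\le0.63\,k/(1+kx)$. Hence

$$
\langle J_X\rangle\le-0.63\,\mathrm{Li}_2(-kx_0). \tag{B.5}
$$

With $k=4$, the two charged degrees of freedom contribute less than 2.45.

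**Neutral scalars.** Put $b_0^2=\frac{21}{40}N\bar\Delta$ and $y_0=x_0b_0/T^2$. A state with $b_X\le20Y_2$ contributes less than 3.31, by eq. (B.5).

A state with $b_X>20Y_2$ contributes at most $F_B(x_0b_X/T^2)$, by concavity of $J_B$. It also satisfies $b_X^2\le\frac{21}{20}\,b_X^3/(Y_2+b_X)$. The sum of $b_X^2$ over such states is therefore at most $2b_0^2$. There are three possibilities:

- If both $H$ and $A$ have $b_X>20Y_2$, concavity of $F_B$ bounds their sum by $2F_B(y_0)$.
- If exactly one does, the sum is at most $F_B(\sqrt2y_0)+3.31\le F_B(y_0)+4.07$.
- If neither does, the sum is at most 6.62.

In every case the sum is at most $2\max\{F_B(y_0),\,4.1\}$.

**The sum.** Since $F(y)/y$ decreases, each of these bounds increases with $T$ after multiplication by $T^4$. We may thus set $T=sT_1$, where $T_1=1.01\,\bar T$. At that temperature, each bound on $\langle J\rangle$ is at most its value for $s=1$ and $\zeta=0$. For $h$, this step uses eq. (4.5). Table 3 lists these values.

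| | (a) | (b) |
|---|---|---|
| $T_1$ in GeV | 65.65 | 59.59 |
| $y_t,\ y_W,\ y_Z$ | 5.208, 1.125, 1.447 | 6.321, 1.365, 1.757 |
| $y_0$ | 35.39 | 44.46 |
| $G(\sqrt{y_t}),\ G(\sqrt{y_0})$ | 0.3834, 0.0111 | 0.3051, 0.0055 |
| top quark, eq. (B.3) | 17.11 | 19.63 |
| $W$ and $Z$, eq. (B.4) | 6.04 | 7.05 |
| $h$ | 3.37 | 4.09 |
| Goldstone modes | 1.85 | 1.85 |
| $H^\pm$ | 2.45 | 2.45 |
| $H$ and $A$, eq. (B.2) | 10.71 | 11.67 |
| sum | 41.53 | 46.74 |
| $T_1^4/(2\pi^2E)$ | 0.007923 | 0.005378 |
| product $\Theta$ | 0.3291 | 0.2514 |

**Table 3.** Upper bounds on $n_i\langle J_i\rangle$. The contributions and the last two rows are rounded upwards.

The thermal term of eq. (2.2) thus contributes at most $\Theta s^4$ to $\langle V\rangle/E$. Together with appendix A, this proves lemma 4. ∎
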